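\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Eps}{Eps}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\dvol}{d\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\title{W-volume for domains with circular boundary via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brock and Vargas Pallete that
relates the $W$-volume of a domain bounded by round circles to the
determinant of the Laplacian. We write down a primitive of the hyperbolic
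volume form on the space of $1$-jets of conformal metrics, and the theorem
follows from Stokes' theorem. We also find a closed formula for the
$W$-volume, and we show that the area term in its definition cannot be
taken to be hyperbolic area.
\end{abstract}

\maketitle

\section{Introduction}

A conformal metric $g$ at infinity of a convex cocompact hyperbolic
$3$-manifold determines a surface in the manifold \cite{Eps}. The
$W$-volume of $g$ is the volume enclosed by this surface minus half of its
total mean curvature. Under a conformal change of $g$ it varies according
to Polyakov's formula for the determinant of the Laplacian \cite{KS}.

Brock and Vargas Pallete \cite{BV} carried this over to a domain
$U\subset\overline{\CC}$ whose boundary is a nonempty finite union of
disjoint round circles. They join the Epstein surface of
$e^{2\varphi}|dz|^2$ to the geodesic planes spanned by the circles with a
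union $C(\varphi)$ of horocyclic arcs, called the \emph{caterpillar
region}. Together with pieces of the planes, these surfaces bound a region
$B(\varphi)$ in $\HH^3$, and one sets
\begin{equation}\label{eq:W}
W(e^{2\varphi}|dz|^2):=\vol(B(\varphi))
-\frac12\int_{\partial B(\varphi)}H\,da-\frac34\Area(C(\varphi)).
\end{equation}
In this article we give a new proof of their main theorem, in which
$\det\Delta$ is the zeta-regularized determinant of the Dirichlet
Laplacian.

\begin{theorem}[{\cite[Theorems 1.1 and 2.1]{BV}}]\label{thm:main}
For every smooth conformal metric $g$ on $\overline U$ and every smooth
$\varphi:\overline U\to\RR$,
\begin{equation}\label{eq:affine}
W(e^{2\varphi}g)-W(g)
=3\pi\big(\log\det\Delta(e^{2\varphi}g)-\log\det\Delta(g)\big).
\end{equation}
\end{theorem}

The last term of \eqref{eq:W} needs a comment. The caterpillar region is
parametrized by part of the normal bundle of $\partial U$, with coordinates
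$(s,t)$, and $\Area(C(\varphi))$ means the signed area $\iint dt\,ds$ of
that part. This is the value used in the proof of \cite[Theorem 2.1]{BV}.
The definition in \cite{BV} is written with the induced hyperbolic area
form instead. The two quantities differ, and with hyperbolic area the
statement is false (Proposition \ref{prop:area}).

The proof in \cite{BV} differentiates $W$ along a path of metrics. It uses
the Schl\"afli formula for piecewise smooth surfaces \cite{RS,Sou}, the
variational formula of \cite{KS} on the Epstein surface, and a long
computation of the fundamental forms of the caterpillar region and of their
variations. We use none of these. We regard the Epstein surface and the
caterpillar region as images of one surface in the space of $1$-jets, under
a single map $\Eps$. On that space we prove the identity
\[
\Eps^*\dvol=d\big(\tfrac12\mu+\Lambda\big),
\]
where $\mu$ restricts to $H\,da$ and $\Lambda$ integrates to the Liouville
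action, boundary term included. Both forms vanish where the surface meets
the geodesic planes, so Stokes' theorem finishes the argument. The one
result we quote is the Polyakov--Alvarez formula for the right-hand side of
\eqref{eq:affine}, which \cite{BV} quotes as well.

The construction of $W$ is entirely that of \cite{BV}, and our method also
has precedents. Takhtajan and Teo \cite{TT} obtain the Liouville action of
a closed surface by direct integration of the volume form. Epstein surfaces
are viewed as Legendrian surfaces in \cite{Dum}. The comparison of
variational problems through forms on a contact manifold is the classical
method of Poincar\'e--Cartan forms \cite{BGG}. Closest in spirit is the
work of Labourie, Toulisse and Wang \cite{LTW} in anti-de Sitter space.
They define $W$-volume in the unit tangent bundle and identify its value on
a path of Epstein surfaces with a Liouville action, for metrics that agree
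outside a compact set. What we add is the explicit primitive above and its
use at the boundary.

\subsection*{Outline}
Section \ref{sec:Eps} contains the whole proof. We find the primitive in
Subsection \ref{sub:jets}, restrict it to the boundary circles in
Subsection \ref{sub:circles}, and prove Theorem \ref{thm:main} in
Subsection \ref{sub:W}. Section \ref{sec:app}, which the proof does not
use, gives a closed formula for $W$ and the example concerning hyperbolic
area.

\section{Epstein maps}\label{sec:Eps}

\subsection{Epstein maps on the space of jets}\label{sub:jets}

We write $z=x+iy$. For other complex numbers and forms, the subscripts $1$
and $2$ denote real and imaginary parts, and $\langle\cdot,\cdot\rangle$ is
the euclidean inner product. Let $\HH^3=\{(\xi,h)\in\CC\times\RR_{>0}\}$ be
the upper half-space, with volume form
\[
\dvol=-h^{-3}\,d\xi_1\wedge d\xi_2\wedge dh=d\eta,\qquad
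\eta=\tfrac12h^{-2}\,d\xi_1\wedge d\xi_2 .
\]
This orientation induces the usual one on the boundary $\CC$.

Let $J=\{(z,u,p)\in\CC\times\RR\times\CC\}$. The $1$-jet at $z$ of a metric
$e^{2\varphi}|dz|^2$ is the point $(z,\varphi(z),\nabla\varphi(z))$ of $J$.
Epstein's formula \cite{Eps} defines a map
\begin{equation}\label{eq:Eps}
\Eps:J\to\HH^3,\qquad \Eps(z,u,p)=(z,0)+\frac{2v}{|v|^2},
\qquad\text{where } v=(p,e^u)\in\RR^3 .
\end{equation}
Consider the following $1$-forms on $J$:
\[
\theta=du-\langle p,dz\rangle,\qquad
\beta=2\,dp-p^2\,d\bar z,\qquad
\omega=\tfrac12\big(e^u\,dz+e^{-u}\beta\big).
\]

\begin{lemma}\label{lem:frame}
The map $\Eps$ pulls the hyperbolic metric back to $|\omega|^2+\theta^2$,
and $\dvol$ to $\theta\wedge\omega_1\wedge\omega_2$.
\end{lemma}

\begin{proof}
Let $R$ be the euclidean reflection in $v^\perp$. Then
$d(v/|v|^2)=R\,dv/|v|^2$ and $R(dz,0)=(dz,0)-2\langle p,dz\rangle v/|v|^2$.
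Since the height of $\Eps$ is $h=2e^u/|v|^2$,
\[
h^{-1}R\,d\Eps=\tfrac12e^{-u}|v|^2\,(dz,0)
+e^{-u}\big(dv-\langle p,dz\rangle v\big)=(\omega,\theta).
\]
The last step uses $|v|^2=e^{2u}+|p|^2$ and
$2\langle p,dz\rangle=\bar p\,dz+p\,d\bar z$. Both claims follow, because
$R$ is orthogonal with determinant $-1$.
\end{proof}

Next consider the $2$-forms
\[
\alpha_+=e^{2u}dx\wedge dy,\qquad
\alpha_-=e^{-2u}\beta_1\wedge\beta_2,\qquad
\Omega=\Ima(d\bar z\wedge dp)=dx\wedge dp_2+dp_1\wedge dy .
\]
Since $dx\wedge\beta_2+\beta_1\wedge dy=\Ima(d\bar z\wedge\beta)=2\Omega$,
we have
\begin{equation}\label{eq:da}
\omega_1\wedge\omega_2=\tfrac14(\alpha_++\alpha_-)+\tfrac12\Omega .
\end{equation}
The two forms announced in the introduction are
\[
\mu=\tfrac14(\alpha_+-\alpha_-),\qquad
\Lambda=\tfrac14|p|^2\,dx\wedge dy+\tfrac12u\,\Omega .
\]

\begin{lemma}\label{lem:H}
Let $j$ be a $C^1$ map from a surface to $J$ with $j^*\theta=0$. Then
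$N=\partial_u\Eps$ is a unit normal along $\Eps\circ j$. The signed area
form $da$ and the mean curvature $H=\frac12\operatorname{tr}\nabla N$
satisfy
\[
da=j^*(\omega_1\wedge\omega_2),\qquad H\,da=j^*\mu .
\]
\end{lemma}

\begin{proof}
We have $\theta(\partial_u)=1$ and $\omega(\partial_u)=0$. By Lemma
\ref{lem:frame}, $N$ is therefore a unit normal, and $da=\iota_N\dvol$
pulls back to $j^*(\omega_1\wedge\omega_2)$. The translation $u\mapsto u+r$
moves the surface with velocity $N$, so by the first variation of area
$2H\,da$ is the derivative of $da$ at $r=0$. This translation preserves
$\theta$ and $\Omega$ and multiplies $\alpha_\pm$ by $e^{\pm2r}$.
Differentiating \eqref{eq:da} gives $2H\,da=2j^*\mu$.
\end{proof}

The normal $N$ points towards $z$, so $H$ has the sign used in \cite{BV}.
As usual, $H\,da$ is extended to the points where $\Eps\circ j$ is not an
immersion as half the first variation of $da$, that is, as $j^*\mu$.

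\begin{proposition}\label{prop:key}
On $J$ we have $\Eps^*\dvol=d\big(\tfrac12\mu+\Lambda\big)$.
\end{proposition}

\begin{proof}
From $d\beta=-2p\,dp\wedge d\bar z=p\,d\bar z\wedge\beta$ we get
\[
d(\bar\beta\wedge\beta)=(\bar p\,dz+p\,d\bar z)\wedge\bar\beta\wedge\beta
=2\langle p,dz\rangle\wedge\bar\beta\wedge\beta .
\]
As $\bar\beta\wedge\beta=2i\,\beta_1\wedge\beta_2$, this gives
$d\alpha_-=-2\theta\wedge\alpha_-$. Also
$d\alpha_+=2\,du\wedge\alpha_+=2\theta\wedge\alpha_+$. Hence
$\frac12d\mu=\frac14\theta\wedge(\alpha_++\alpha_-)$. Next, $d\Omega=0$ and
$\langle p,dz\rangle\wedge\Omega=-\frac12\,d|p|^2\wedge dx\wedge dy$, so
$d\Lambda=\frac12\theta\wedge\Omega$. By \eqref{eq:da}, the sum of these two
derivatives is $\theta\wedge\omega_1\wedge\omega_2=\Eps^*\dvol$.
\end{proof}

\subsection{Epstein maps along round circles}\label{sub:circles}

Suppose that $U$ is bounded in $\CC$. Parametrize each circle of
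$\partial U$ by arc length as $\gamma(s)$, with $U$ on the left. The
outward normal is $\nu=-i\gamma'$, and $\gamma''=ik\gamma'$ for a constant
$k\neq0$. On the part of $J$ over $\partial U$ we use coordinates
$(s,u,w,t)$, where
\[
z=\gamma(s),\qquad p=(w+it)\gamma'(s).
\]
Then $dz=\gamma'ds$ and $dp=\gamma'\big(dw+i\,dt+ik(w+it)\,ds\big)$.
Therefore $dx\wedge dy=0$ and
\begin{equation}\label{eq:bdry}
\Omega=ds\wedge dt,\qquad
\beta/\gamma'=2\,dw+(t^2-2kt-w^2)\,ds+2i\big(dt+(k-t)w\,ds\big).
\end{equation}
Let $M\subset J$ be the set of jets over $\partial U$ with $t=k$.

\begin{lemma}\label{lem:M}
The map $\Eps$ sends the part of $M$ over each circle into the geodesic
plane spanned by that circle. The restrictions of $\mu$ and $\Lambda$ to
$M$ vanish.
\end{lemma}

\begin{proof}
The circle has center $\gamma+i\gamma'/k$ and radius $1/|k|$. By
\eqref{eq:Eps}, the squared euclidean distance from this center to
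$\Eps(z,u,p)$ is $k^{-2}+4(1-t/k)/|v|^2$, which proves the first claim. On
$M$ we have $t=k$ and $dt=0$, so \eqref{eq:bdry} shows that $\Omega=0$ and
that $\beta/\gamma'$ is real. The latter gives $\beta_1\wedge\beta_2=0$.
Since also $dx\wedge dy=0$, both $\mu$ and $\Lambda$ vanish.
\end{proof}

\subsection{W-volume for domains with circular boundary}\label{sub:W}

Let $\Sigma$ be the surface obtained by attaching the collar
$\partial U\times[0,1]$ to $\overline U$ along $\partial U\times\{0\}$. The
orientation of $U$ extends to the collar, in coordinates $(s,\tau)$, as
$d\tau\wedge ds$. For $\varphi\in C^2(\overline U)$ define
$j_\varphi:\Sigma\to J$ by $j_\varphi(z)=(z,\varphi,\nabla\varphi)$ on
$\overline U$, and on the collar by
\begin{equation}\label{eq:collar}
z=\gamma(s),\qquad u=\varphi,\qquad w=\partial_s\varphi,\qquad
t=-\partial_\nu\varphi+\tau(k+\partial_\nu\varphi).
\end{equation}
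This map is continuous, and it is $C^1$ on each of the two pieces. It
satisfies $j_\varphi^*\theta=0$ and $j_\varphi(\partial\Sigma)\subset M$.

On $\overline U$, the map $\Eps\circ j_\varphi$ is the Epstein surface of
$e^{2\varphi}|dz|^2$. On the collar, \eqref{eq:Eps} is the parametrization
of the caterpillar region $C(\varphi)$ given in \cite[\S2.2]{BV}, with the
same variables $s$ and $t$. By Lemma \ref{lem:M}, each boundary curve of
$\Sigma$ is mapped into a geodesic plane. We cap it off inside that plane
by the geodesic cone from a point of the plane, chosen independently of
$\varphi$. The result is the piecewise $C^1$ sphere
$S_\varphi:\mathbb S^2\to\HH^3$ of \cite[Definition 2.1]{BV}.

\begin{defi}[\cite{BV}]\label{def:W}
The $W$-volume is given by \eqref{eq:W}. Here $\vol(B(\varphi))$ is the
signed volume $\int_{\mathbb S^2}S_\varphi^*\eta$ enclosed by $S_\varphi$,
the form $H\,da$ is integrated over the faces of $S_\varphi$, and
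\begin{equation}\label{eq:area}
\Area(C(\varphi))=\int_{\partial U\times[0,1]}dt\wedge ds
=\int_{\partial U}(k+\partial_\nu\varphi)\,ds .
\end{equation}
\end{defi}

The choice of caps is irrelevant, since $\dvol$ vanishes on a plane. The
caps are totally geodesic, so Lemma \ref{lem:H} gives
\begin{equation}\label{eq:totalH}
\int_{\partial B(\varphi)}H\,da=\int_\Sigma j_\varphi^*\mu .
\end{equation}

The definition is M\"obius invariant. Indeed, the visual metric of $(\xi,h)$
has density $2h/(|z-\xi|^2+h^2)$, and \eqref{eq:Eps} sends a jet to the
unique point whose visual metric has that jet. For $g=e^{2\varphi}|dz|^2$,
the geodesic curvature of $\partial U$ is
$k_g=e^{-\varphi}(k+\partial_\nu\varphi)$. Thus \eqref{eq:collar} is the jet
that agrees with $g$ along $\partial U$ and gives $\partial U$ the
curvature $(1-\tau)k_g$, and \eqref{eq:area} equals $\int k_g\,ds_g$. All
of these descriptions are invariant, so they also cover domains that are
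not bounded in $\CC$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:PA}
Let $U\subset\overline{\CC}$ be a domain whose boundary is a nonempty finite
union of disjoint round circles. Let $g$ be a $C^2$ conformal metric on
$\overline U$, with outward unit normal\footnote{The normal is called inward
in \cite{BV}, but the transformation law for $k_g$ used there is the one
for the outward normal.} $\nu_g$, and let $\varphi\in C^2(\overline U)$.
Then
\begin{equation}\label{eq:PA}
\begin{split}
W(e^{2\varphi}g)-W(g)={}&-\frac14\int_U\big(|\nabla_g\varphi|^2
+\Scal(g)\varphi\big)\,da_g\\
&-\frac12\int_{\partial U}k_g\varphi\,ds_g
-\frac34\int_{\partial U}\partial_{\nu_g}\varphi\,ds_g .
\end{split}
\end{equation}
If $g$ and $\varphi$ are smooth, then \eqref{eq:affine} holds.
\end{theorem}

\begin{proof}
After a M\"obius transformation, $U$ is bounded in $\CC$. Suppose first that
$g=|dz|^2$, and define $G:[0,1]\times\Sigma\to J$ by
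$G(r,\cdot)=j_{r\varphi}$. The spheres $S_{r\varphi}$ form a homotopy from
$S_0$ to $S_\varphi$. Their caps stay in fixed planes and so sweep out no
volume. By Proposition \ref{prop:key} and Stokes' theorem, which holds for
piecewise $C^1$ maps,
\[
\vol(B(\varphi))-\vol(B(0))=\int_{[0,1]\times\Sigma}G^*\Eps^*\dvol
=\int_\Sigma(j_\varphi^*-j_0^*)\big(\tfrac12\mu+\Lambda\big).
\]
There is no contribution from $[0,1]\times\partial\Sigma$, because $G$ maps
it into $M$, where $\mu$ and $\Lambda$ vanish.

We now integrate $\Lambda$. The form $j_\varphi^*\Omega$ equals
$(\varphi_{xx}+\varphi_{yy})\,dx\wedge dy$ on $\overline U$. On the collar
it equals $-(k+\partial_\nu\varphi)\,d\tau\wedge ds$, by \eqref{eq:bdry}.
Green's formula then gives
\begin{align*}
\int_\Sigma j_\varphi^*\Lambda
&=\int_U\Big(\tfrac14|\nabla\varphi|^2
+\tfrac12\varphi\,(\varphi_{xx}+\varphi_{yy})\Big)dx\,dy
-\frac12\int_{\partial U}\varphi\,(k+\partial_\nu\varphi)\,ds\\
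&=-\frac14\int_U|\nabla\varphi|^2\,dx\,dy
-\frac12\int_{\partial U}k\varphi\,ds .
\end{align*}
This vanishes for $\varphi=0$. Using \eqref{eq:area} and \eqref{eq:totalH},
we conclude that $W(e^{2\varphi}|dz|^2)-W(|dz|^2)$ equals
\begin{equation}\label{eq:L}
L(\varphi):=-\frac14\int_U|\nabla\varphi|^2\,dx\,dy
-\frac12\int_{\partial U}k\varphi\,ds
-\frac34\int_{\partial U}\partial_\nu\varphi\,ds .
\end{equation}

For a general metric $g=e^{2\psi}|dz|^2$, the left-hand side of
\eqref{eq:PA} is therefore
\[
L(\psi+\varphi)-L(\psi)=L(\varphi)
+\frac12\int_U\varphi\,(\psi_{xx}+\psi_{yy})\,dx\,dy
-\frac12\int_{\partial U}\varphi\,\partial_\nu\psi\,ds ,
\]
again by Green's formula. This is the right-hand side of \eqref{eq:PA},
because
\[
\Scal(g)\,da_g=-2(\psi_{xx}+\psi_{yy})\,dx\,dy,\qquad
k_g\,ds_g=(k+\partial_\nu\psi)\,ds,
\]
while $|\nabla_g\varphi|^2da_g$ and $\partial_{\nu_g}\varphi\,ds_g$ do not
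depend on $\psi$.

Finally, let $g$ and $\varphi$ be smooth. The Polyakov--Alvarez formula
(\cite{Alv}, \cite[Equation (1.17)]{OPS}) states that on a compact surface
with nonempty smooth boundary, with Dirichlet conditions,
$\log\det\Delta(e^{2\varphi}g)-\log\det\Delta(g)$ equals $\frac1{3\pi}$ times
the right-hand side of \eqref{eq:PA}. This proves \eqref{eq:affine}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{A closed formula for the W-volume}

Theorem \ref{thm:PA} determines $W$ up to a constant depending on $U$. We
can compute this constant.

\begin{proposition}
If $U$ is bounded in $\CC$ and $L$ is given by \eqref{eq:L}, then
\[
W(e^{2\varphi}|dz|^2)=L(\varphi)
+\int_{\partial U}\Big(\tfrac12k\log(2|k|)-k\Big)ds .
\]
\end{proposition}

\begin{proof}
We may take $\varphi=0$, and we integrate $\eta-\frac12H\,da$ over each
face. On $\overline U$ the Epstein map is $z\mapsto(z,2)$, and the two terms
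cancel. On the collar, $t$ runs from $0$ to $k$, and
\[
\xi=\gamma+\frac{2t}{1+t^2}\,i\gamma',\qquad h=\frac2{1+t^2}.
\]
Together with \eqref{eq:bdry}, this gives
\[
\eta-\tfrac12H\,da=\Big(\frac{kt}{1+t^2}-\frac14\Big)dt\wedge ds,
\]
whose integral is $\int\big(\frac12k\log(1+k^2)-\frac14k\big)ds$. On each
geodesic plane, $\eta$ has the smooth primitive
$-\frac12\log(|k|h)\,d\vartheta$, where $\vartheta$ is the angle about the
center of the circle. The boundary of the caps is $-\partial\Sigma$, so they
contribute $\frac12\int k\log\frac{2|k|}{1+k^2}\,ds$. Adding these two
integrals and the area term $-\frac34\int k\,ds$ gives the result.
\end{proof}

As a check, take the round metric $\varphi=\log\frac2{1+|z|^2}$ on the unit
disk. Then $L(\varphi)=2\pi-\pi\log2$ and the formula gives $W=0$, in
agreement with the fact that $S_\varphi$ is a constant map.

\subsection{The hyperbolic area of the caterpillar region}

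On the collar $\alpha_+=0$, so \eqref{eq:da} and Lemma \ref{lem:H} give
$(1+H)\,da=\frac12\,ds\wedge dt$. The area term therefore has an expression
in terms of the geometry of $\HH^3$, namely
\[
\Area(C(\varphi))=-2\int_{C(\varphi)}(1+H)\,da .
\]
The mean curvature cannot be dropped from it.

\begin{proposition}\label{prop:area}
If $\Area(C(\varphi))$ in \eqref{eq:W} is replaced by a nonzero multiple of
the hyperbolic area of $C(\varphi)$, signed or unsigned, then
\eqref{eq:affine} fails on the unit disk.
\end{proposition}

\begin{proof}
Let $\varphi$ be a constant $c\geq0$. Then $\Area(C(c))=2\pi$ for all $c$.
By Theorem \ref{thm:main}, any replacement for this term that preserves
\eqref{eq:affine} must also be independent of $c$. On the collar we have
$k=1$, $w=0$ and $0\le t\le1$, so \eqref{eq:da} and \eqref{eq:bdry} give
\[
da=\tfrac12\big(1+e^{-2c}(t^2-2t)\big)\,ds\wedge dt .
\]
The coefficient is nonnegative. Up to sign, the hyperbolic area is thus
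$\pi\big(1-\frac23e^{-2c}\big)$, which depends on $c$.
\end{proof}

\end{document}
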